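\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Temp}{Temp}
\DeclareMathOperator{\re}{Re}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathbb H}
\newcommand{\col}{\mathsf t}

\title{Iterative diagonalization of the monodromy matrix\\
for $GL(n,F)$ magnets over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We diagonalize the Baxter operators attached to the principal minors of the monodromy matrix of a
$GL(n,F)$ spin chain and, for $F=\mathbb R,\mathbb C$, the minors themselves. The local field $F$, the
rank and the length are arbitrary, and each site carries an arbitrary irreducible unitary representation.
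The transform is built site by site and is unitary. The separated variables are tempered representations
of general linear groups, Sklyanin's measure is a product of Plancherel measures, and the eigenvalues of
the Baxter operators are Godement--Jacquet gamma factors.
\end{abstract}

\section{Introduction}

In the quantum inverse scattering method a spin chain is encoded in its monodromy matrix. If the sites
carry infinite-dimensional unitary representations, there is usually no pseudovacuum, and one turns to
Sklyanin's Separation of Variables (SoV)~\cite{Skl}. Its first step is a problem of harmonic analysis.
One has to diagonalize a commuting family of entries or minors of the monodromy matrix and to prove that
the resulting transform is unitary.

For the $SL(2,\mathbb C)$ magnet with principal series representations, the entry $B$ was diagonalized
in Ref.~\cite{DKM01}. Derkachov and Manashov~\cite{DM} constructed the eigenfunctions of all four entries
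by iteration and computed Sklyanin's measure. Completeness was proved by Manashov~\cite{M}, see
also~\cite{ADV}. For $SL(2,\mathbb R)$, unitarity was proved for the discrete series in Ref.~\cite{DKzM},
and eigenfunctions for the principal series were constructed in Ref.~\cite{KM}. In higher rank,
eigenfunctions of quantum minors have been studied for the principal series of
$SL(n,\mathbb C)$~\cite{VDKU,Ant}. A $p$-adic $\mathcal R$-operator appears in Ref.~\cite{GK}.

In this paper the restrictions on the field, on the rank and on the representations are removed
together. The result is the Theorem of Sect.~\ref{sec:model}. For generic representations it identifies
the Hilbert space of $N$ sites with
\[
L^2\bigl(\Temp GL(N,F)\times\Temp GL(2N,F)\times\dots\times\Temp GL((n-1)N,F)\bigr),
\]
where each tempered dual carries its Plancherel measure. The spectrum and the measure of
Refs.~\cite{DM,M} are the case $n=2$, $F=\mathbb C$.

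The method is to realize the chain as a reduction of one induced representation of $GL(nN,F)$. This is
suggested by the description of truncated Yangians as finite $W$-algebras~\cite{RS,BK}. The reduction uses
the Hilbert space version~\cite{Ber,Sahi} of the Bernstein--Zelevinsky functors~\cite{BZ}. For one site
our decomposition is the known branching law, see~\cite{Ven}. The Baxter operators below are unitary
versions of a coproduct formula for formal series due to Zhang~\cite{Zh} and Milot~\cite{Mi}. The link
between Baxter operators and local $L$-factors was found for the Toda chain by Gerasimov, Lebedev and
Oblezin~\cite{GLO}. The prototype of our Lemma~\ref{lem:gamma} is Jacquet's inversion formula for
Kloosterman integrals~\cite{J03}.

Sect.~\ref{sec:prelim} fixes the model and states the result. Sect.~\ref{sec:iter} contains the iterative
step, and Sect.~\ref{sec:measure} the calculation of the measure. The Baxter operators are diagonalized
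in Sect.~\ref{sec:baxter} and the minors in Sect.~\ref{sec:minors}. Sect.~\ref{sec:rankone} treats the
remaining entries for $n=2$ and makes contact with Ref.~\cite{DM}. Sect.~\ref{sec:summary} is a summary,
and the Appendix collects the analytic estimates.

\section{Preliminaries}\label{sec:prelim}

Let $F$ be a local field with normalized absolute value $|\cdot|$, so that $|z|=z\bar z$ on $\mathbb C$.
Let $\psi$ be a nontrivial additive character; additive measures are self-dual. Put $\lambda=2\pi i$ and
take $\psi(x)=e^{\lambda x}$ on $\mathbb R$ and $\psi(x)=e^{\lambda(x+\bar x)}$ on $\mathbb C$.

We write $G_k=GL(k,F)$ and $d^\times g=|\det g|^{-k}dg$. The subgroup $U_k$ consists of the upper
unitriangular matrices, and $P_k$ of the matrices with last row $e_k=(0,\dots,0,1)$. Smaller groups are
embedded in the upper left corner. We set
\[
n_+(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad n_-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},
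\]
with block sizes determined by $x$. The matrix $\col_j(v)$ is the unit matrix with $v\in F^{j-1}$ placed
above the diagonal in column $j$.

For a quasi-character $\chi$ of $F^\times$ we write $\chi(g)=\chi(\det g)$ and define $\re\chi$ by
requiring $\chi|\cdot|^{-\re\chi}$ to be unitary. Analyticity in $\chi$ refers to $s$ in $\chi|\cdot|^s$.
Induction is normalized, and $\times$ denotes parabolic induction. A unitary representation of $F^K$ is
written as $v\mapsto\psi(\beta v)$. Here $\beta$ is a row of commuting $F$-valued operators, that is, a
projection-valued measure.

\subsection{Representations and gamma operators}

Let $\G(K,s)$ be the group of matrices
$\left(\begin{smallmatrix}g&Z\\0&v\end{smallmatrix}\right)$ with $g\in G_K$ and $v\in U_s$. We call its
last $s$ indices \emph{outer}. Note that $\G(K,1)=P_{K+1}$, $\G(0,s)=U_s$ and
$\G(K-1,s+1)\subset\G(K,s)$.

Let $V$ be a unitary representation of $\G(K,s)$ with $K,s\ge1$, and let
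$V(\col_{K+1}(v))=\psi(\beta v)$. Suppose that $\beta\ne0$ almost everywhere. By Mackey's imprimitivity
theorem, $V$ is the space of $L^2$ sections of a homogeneous Hilbert bundle $V_\beta$ over
$F^K\setminus0$. The matrices whose row and column $K+1$ are trivial form a copy of $\G(K,s-1)$. It acts
on this bundle, and the stabilizer of $e_K$ is $\G(K-1,s)$. Thus
\[
\Phi V:=V_{e_K}
\]
is a unitary representation of $\G(K-1,s)$. We say that $\Phi$ \emph{deletes} the index $K+1$. For $s=1$
the inverse operation is an induction, denoted by $\Phi^+$.

An operator $M$ on $V$ is called \emph{fibrewise} if it is given by a bounded, strongly continuous field
of operators on the $V_\beta$. Its value at $e_K$ is denoted by $\Phi M$. Bounded operators commuting with
$P_{K+1}$ are fibrewise. So are the group elements with $g=1$ whose row and column $K+1$ are trivial.

We use three known results.

\medskip\noindent
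\textbf{(K)} \cite{Ber,Bar,Sahi,JS} An irreducible unitary representation $\pi$ of $G_k$, $k\geq 1$, stays
irreducible on $P_k$. Consequently $\pi|_{P_k}=(\Phi^+)^{h-1}\pi^{[1]}$ for some $1\le h\le k$. Here
$\pi^{[1]}$ is an irreducible unitary representation of $G_{k-h}$, extended trivially to $P_{k-h+1}$. For
generic $\pi$, in particular for tempered $\pi$, one has $h=k$. A product of irreducible unitary
representations is irreducible and does not depend on the order of the factors, and
$(\pi\times\pi')^{[1]}=\pi^{[1]}\times\pi'^{[1]}$.

We write $\pi^{[j]}$ for the $j$-th iterate. The trivial representation of $G_0$ is left unchanged.

\medskip\noindent
\textbf{(P)} \cite{HC,Wal} One has
$L^2(G_k)=\int^\oplus_{\Temp_k}\bar\tau\otimes\tau\,d\mu_k(\tau)$, where $\Temp_k$ is the tempered dual
and $\mu_k$ is the Plancherel measure. The set $\Temp_0$ is a point.

\medskip\noindent
\textbf{(GJ)} \cite{GJ,J79} For irreducible unitary $\pi$ put
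$\Gamma(\pi\otimes\chi)=\gamma(\frac12,(\pi\otimes\chi)^\vee,\psi)$. This function is meromorphic in
$\chi$ and has modulus one for unitary $\chi$. It is multiplicative for subquotients of products. For
tempered $\pi$ it is holomorphic in $\re\chi>-\frac12$. For large $\re\chi$, consider the function
$\chi(g)|\det g|^{-k/2}(w',\pi(g)w)$ on $k\times k$ matrices. Its Fourier transform with the kernel
$\psi(\tr gy)$ coincides for $\det y\ne0$ with
\[
\Gamma(\pi\otimes\chi)\,\chi(y)^{-1}|\det y|^{-k/2}\,(w',\pi(y^{-1})w).
\]

For a unitary representation $V$ of $G_k$, the \emph{gamma operator} $\Gamma_V(\chi)$ multiplies the
$\pi$-component of $V$ by $\Gamma(\pi\otimes\chi)$. It is unitary for unitary $\chi$. In the sense made
precise in the Appendix,
\begin{equation}\label{gammaint}
\Gamma_V(\chi)=\int k_\chi(g)V(g)\,d^\times g,\qquad k_\chi(g)=\psi(\tr g)\,\chi(g)\,|\det g|^{k/2}.
\end{equation}

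For $F=\mathbb R,\mathbb C$ define the exponent $x(\chi)$ by $t\partial_t\chi=x(\chi)\chi$, and put
$\chi^+(t)=t\chi(t)$. If $\pi$ is a subquotient of $\xi_1\times\dots\times\xi_k$, put
$x_j(\pi)=x(\xi_j)$. Multiplicativity and the recurrence for Euler's function give
\begin{equation}\label{shift}
(-\lambda)^k\,\Gamma(\pi\otimes\chi^+)=\prod_{j=1}^k\bigl(u+x_j(\pi)\bigr)\,\Gamma(\pi\otimes\chi),
\qquad u=x(\chi)+\tfrac12 .
\end{equation}

\subsection{$L$ operators, monodromy matrices and the main result}\label{sec:model}

Let $\sigma_1,\dots,\sigma_N$ be irreducible unitary representations of $G_n$. The Hilbert space of the
magnet is $\HH_N=\sigma_1\otimes\dots\otimes\sigma_N$.

For $F=\mathbb R,\mathbb C$ let $E^{(k)}_{ij}$ be the generators at site $k$. For $\mathbb C$ we take the
holomorphic ones; the anti-holomorphic sector is treated identically. Put
\[
L_k(u)=u+\bigl(E^{(k)}_{ij}\bigr)_{i,j=1}^n,\qquad T(u)=L_1(u)\cdots L_N(u).
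\]
The quantum minors of size $m$ are
\[
T^I_J(u)=\sum_{p\in S_m}\operatorname{sgn}(p)\,
T_{i_{p(1)}j_1}\bigl(u+\tfrac{m-1}2\bigr)\,T_{i_{p(2)}j_2}\bigl(u+\tfrac{m-3}2\bigr)\cdots
T_{i_{p(m)}j_m}\bigl(u-\tfrac{m-1}2\bigr).
\]
We denote by $A^{(m)}(u)$ the minor with $I=J=[m]=\{1,\dots,m\}$. For $n=2$ the matrix $-iL(iu)$ is the
$L$-operator of Ref.~\cite{DM}, with $S_0=\frac12(E_{22}-E_{11})$, $S_-=-E_{12}$ and $S_+=-E_{21}$. The
central character plays the role of an impurity. In this case $A^{(1)}=A$ and $T_{12}=B$.

The Baxter operators make sense over every $F$. Fix $1\le m\le n-1$ and use blocks of sizes $m$ and
$n-m$. Define matrices $b_k$ and $c_k$ of commuting operators by
\[
\sigma_k(n_+(Z))=\psi(\tr b_kZ),\qquad \sigma_k(n_-(Y))=\psi(\tr c_kY).
\]
Let $\Gamma_k(\chi)$ be the gamma operator of $\sigma_k|_{G_m}$. For unitary $\chi$ we define unitary
operators by $Q_0^{(m)}=1$ and
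\begin{equation}\label{Qdef}
Q^{(m)}_k(\chi)=\Gamma_k(\chi)\,\psi\bigl(\tr\,(b_1+\dots+b_{k-1})c_k\bigr)\,Q^{(m)}_{k-1}(\chi).
\end{equation}
Their commutativity is part of what we prove. Their Baxter equation is Eq.~\eqref{baxtereq}.

Finally, for $0\le m\le n$ put
\[
\rho_m=\sigma_1^{[n-m]}\times\dots\times\sigma_N^{[n-m]} .
\]
Each factor represents some $G_j$ with $j\le m$. Hence $\rho_m$ is a representation of $G_{mN-d_m}$ with
$d_m\ge0$. If all $\sigma_k$ are generic and $m<n$, then $\rho_m$ is absent and $d_m=mN$.

\begin{theorem}
For every local field $F$, all $n\ge2$, $N\ge1$ and all irreducible unitary $\sigma_1,\dots,\sigma_N$,
the construction of Sects.~\ref{sec:iter} and~\ref{sec:measure} gives a unitary operator
\[
S:\ \HH_N\longrightarrow
L^2\bigl(\Temp_{d_1}\times\dots\times\Temp_{d_{n-1}},\ \mu_{d_1}\times\dots\times\mu_{d_{n-1}}\bigr).
\]
Write $\pi_m=\rho_m\times\tau_m$ for $\tau_m\in\Temp_{d_m}$. Then the following holds.
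\begin{enumerate}
\item[(i)] For all $m$ and all unitary $\chi$, the operator $S\,Q^{(m)}_N(\chi)\,S^{-1}$ is multiplication
by $\Gamma(\pi_m\otimes\chi)$.
\item[(ii)] If $F=\mathbb R$ or $\mathbb C$, then for every smooth vector $\varphi\in\HH_N$
\[
S\,A^{(m)}(u)\varphi=\prod_{j=1}^{mN}\bigl(u+x_j(\pi_m)\bigr)\,S\varphi .
\]
\item[(iii)] Let $n=2$, $N\ge2$, let all $\sigma_k$ be infinite-dimensional, and put $b=\sum_k b_k$.
There is a unitary operator $S_B:\HH_N\to L^2(F^\times\times\Temp_{N-1},\,d^\times p\,d\mu_{N-1}(\tau))$
which turns $Q_N(1)^{-1}\chi(b)Q_N(\chi)$ into multiplication by
$\chi(p)\,\Gamma(\tau\otimes\chi)/\Gamma(\tau)$. For $F=\mathbb R,\mathbb C$ and smooth $\varphi$,
\[
S_B\,B(u)\varphi=\lambda p\prod_{j=1}^{N-1}\bigl(u+x_j(\tau)\bigr)\,S_B\varphi .
\]
\end{enumerate}
\end{theorem}

The eigenfunctions are the kernels of $S^{-1}$ and $S_B^{-1}$, and unitarity expresses their
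orthogonality and completeness. Nothing is lost by the assumption in~(iii), since a one-dimensional site
only multiplies $T(u)$ and $Q_N(\chi)$ by scalars.

\section{Iterative construction}\label{sec:iter}

\subsection{A tower of representations}

Consider the representation $\Pi=\sigma_N\times\dots\times\sigma_1$ of $G_{nN}$. Define representations
$V_m$ of $\G(mN,n-m)$ by
\begin{equation}\label{tower}
V_n=\Pi,\qquad V_{m-1}=\Phi^{N-1}\bigl(V_m|_{\G(mN-1,\,n-m+1)}\bigr).
\end{equation}
The outer indices of $V_m$ are labelled $m+1,\dots,n$. The last member $V_0$ is a representation of $U_n$.

We show by induction on $N$ that every $\Phi$ in~\eqref{tower} is defined and that $V_0=\HH_N$, with the
diagonal action of $U_n$. For $N=1$ all $V_m$ are restrictions of $\sigma_1$, and there is nothing to
prove.

\subsection{Coupled products}

Let $\sigma$ be a unitary representation of $G_n$, let $r+s=n$, and let $V$ be a unitary representation of
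$\G(K,s)$. Define an $s\times K$ matrix $b$ and an $r\times s$ matrix $c$ by
$V(n_+(Z))=\psi(\tr bZ)$ and $\sigma(n_-(Y))=\psi(\tr cY)$. For $a\in G_r$ and $g\in G_K$ one has
$V(g)\,b\,V(g)^{-1}=bg$ and $\sigma(a)\,c\,\sigma(a)^{-1}=a^{-1}c$. Therefore
\begin{equation}\label{Sigma}
\Sigma(\diag(a,g))=\sigma(a)\otimes V(g),\qquad \Sigma(n_-(X))=\psi(-\tr bXc)=\sigma(n_-(-bX))
\end{equation}
is a unitary representation of the lower block triangular subgroup of $G_{r+K}$.

We denote by $\sigma\star_rV$ the representation of $G_{r+K}$ induced from $\Sigma$. It acts on $L^2$
functions $f(x)=f(n_+(x))$ of an $r\times K$ matrix $x$, with values in $\sigma\otimes V$. The element
$n_+(y)$ acts by the translation $x\to x+y$. We write this translation as $\psi(\tr\nu y)$, which defines
a $K\times r$ matrix of momenta $\nu$.

If $V$ is only a representation of $\G(K-1,s+1)$, the same construction inside $P_{r+K}$ gives a
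representation of $P_{r+K}$ on the same space. Thus $\star_r$ commutes with restriction to $P$.

\begin{lemma}\label{lem:fibres}
Let $r\ge1$, let $V$ be a representation of $\G(K,s+1)$ with $V(\col_{K+1}(v))=\psi(\beta v)$, and let
$H=\sigma\star_rV$, a representation of $P_{r+K+1}$. Write $H(\col_{r+K+1}(v))=\psi(\mathsf Bv)$. Then
$\mathsf B\ne0$ almost everywhere, and the following holds.
\begin{enumerate}
\item[(a)] If $\beta\ne0$ almost everywhere, the fibre of $H$ at $\mathsf B=(0,e_K)$ is the representation
$\sigma\star_r\Phi V$ of $P_{r+K}$.
\item[(b)] The fibre at $\mathsf B=(e_r,0)$ is the representation $\sigma\star_{r-1}V$ of the group
$G_{r-1+K}$ which acts on the indices other than $r$. On this fibre $\col_r(z)$ acts by
$\sigma(\col_r(z))\,V(\col_{K+1}(\nu z))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=(x',x_0)$, where $x_0$ is the last column. Let $\xi$ be the last row of $\nu$, which is conjugate
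to $x_0$. The element $\col_{r+K+1}(v_1,v_2)$ shifts $x_0$ by $v_1+x'v_2$ and acts on $V$ by
$\psi(\beta v_2)$. Hence
\[
\mathsf B=(\xi,\eta),\qquad \eta=\beta+\xi x' .
\]
Since $\xi$ has Lebesgue spectrum, $\mathsf B\ne0$ almost everywhere.

Let us diagonalize $\xi$ and $\beta$. The spectral measure of $\beta$ is Lebesgue measure, an atom at $0$,
or their sum. Let $g\in G_{r+K}$ and $n_+(x')g=q\,n_+(x'')$ with $q$ lower block triangular. The definition
of induction gives
\begin{equation}\label{action}
(H(g)f)\bigl(x',(\xi,\beta)\bigr)=J^{1/2}\,\Sigma(q)\,f\bigl(x'',(\xi,\beta)q\bigr),
\end{equation}
where $J$ is the Jacobian. Let $W$ be the row space of $(1,x')$. Formula~\eqref{action} shows that $H$
consists of sections of a homogeneous bundle with fibre $\sigma\otimes V_\beta$ over the pairs
$(W,\mathsf B)$. The continuous part corresponds to $\mathsf B\notin W$ and the atom to $\mathsf B\in W$.
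The fibres of $H$ are obtained by fixing $\mathsf B$.

(a) Here $\xi=0$ and $\beta=e_K$ for all $x'$. For $g\in P_{r+K}$, formula~\eqref{action} is the
definition of $\sigma\star_r\Phi V$.

(b) Here $\xi=e_r$, and the last row of $x'$ equals $-\beta$. The free variables are $\beta$ and the
matrix $x^\flat$ of the first $r-1$ rows of $x'$. So the fibre consists of functions of $x^\flat$ with
values in $\sigma\otimes V$.

The first $r-1$ rows of $(1,x')$ span the intersection of $W$ with the hyperplane on which the $r$-th
coordinate vanishes. Hence $G_{r-1+K}$ acts on $x^\flat$ as on the big cell of its Grassmannian, and its
elements $n_+(y)$ act by translations. The fibre is therefore induced from the stabilizer of $x^\flat=0$.

At this point $\diag(a',1,g)$ acts by $\sigma(a')\otimes V(g)$. For $X=(X',0)$ we have $Xx'=0$, so that
\[
n_+(x')\,n_-(X)=\diag(1+x'X,1)\,n_-(X)\,n_+(x').
\]
The matrix $1+x'X$ is lower unitriangular with $-\beta X'$ in row $r$. Together with~\eqref{Sigma} this
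shows that $n_-(X')$ acts by $\sigma(n_-(-\tilde bX'))$, where $\tilde b=\binom\beta b$. This
is~\eqref{Sigma} for the pair $(r-1,s+1)$.

Finally, $\col_r(z)$ acts by $\sigma(\col_r(z))$ and by the shift $x^\flat\to x^\flat+z\beta$. The shift
equals $\psi(\beta\nu z)$.
\end{proof}

We also have to follow operators through these reductions. Fix $m$ with $r\le m\le n-1$ and put
$\hat\nu=\diag(\nu,1_{m-r})$. An operator on $H$ is called \emph{elementary} if it is a product of bounded
factors of three kinds:
\begin{enumerate}
\item[(1)] operators acting on $\sigma$ alone;
\item[(2)] operators $O$ acting on $V$ alone and commuting with $P_{K+1}$;
\item[(3)] operators $V(n_+(\hat\nu Z))$, where $Z$ is an $m\times(n-m)$ matrix of numbers or of commuting
$F$-valued operators on $\sigma$.
\end{enumerate}

\begin{lemma}\label{lem:descent}
Let $M$ be both elementary and fibrewise. Its value on either fibre of Lemma~\ref{lem:fibres} is the same
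product, formed with the $V$ and the $\hat\nu$ of the new coupled product. The factors~(1) and the matrices
$Z$ are unchanged. A factor $O$ becomes $\Phi O$ in case~(a) and is unchanged in case~(b).
\end{lemma}

\begin{proof}
Regard $H$ as the space of $L^2$ functions of $\xi$ with values in $L^2(x';\sigma\otimes V)$. Being
elementary, $M$ is a strongly continuous function $M_\xi$. Being fibrewise, it is a continuous field
$M(\xi,\eta)$. For almost all $\xi$,
\[
M_\xi=\int^\oplus M(\xi,\eta)\,d\eta .
\]
Take matrix elements between continuous compactly supported sections of the bundle of
Lemma~\ref{lem:fibres}. Both sides are then continuous near $\xi=0$ in case~(a), and near $\xi=e_r$ in
case~(b). So the equality holds at these points as well.

(a) At $\xi=0$ we have $\eta=\beta$, and row $K+1$ of $\hat\nu$ vanishes. Each factor of $M_0$ is thus a
continuous field in $\beta$, and its value at $e_K$ is the stated one.

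(b) Let $\nu_r\in F^K$ be the momentum conjugate to the last row $x'_r$ of $x'$. At $\xi=e_r$, the change
of variable $x'_r\to\eta=x'_r+\beta$ replaces $M_{e_r}$ by $R^{-1}M_{e_r}R$, where
$R=\psi(\beta\nu_r)=V(\col_{K+1}(\nu_r))$. The factors (1) and (2) commute with $R$.

In a factor~(3), conjugation multiplies $\hat\nu$ on the left by $\col_{K+1}(-\nu_r)$. Row $K+1$ of
$\hat\nu$ is $(e_r,0)$, so this replaces the column $\nu_r$ by zero. What remains is
$\diag(\nu^\flat,1_{m-r+1})$, where $\nu^\flat$ is conjugate to $x^\flat$. The resulting operator does not
involve $\eta$, so it is the value of the field.
\end{proof}

\subsection{Adding a site}

Let $\sigma=\sigma_{N+1}$, and let $V'_m$ be the tower of $\sigma\times\Pi=\sigma\star_n\Pi$. A
permutation of indices is an inner automorphism, so we may choose their order. We arrange them in $n$
groups. Group $m$ consists of the $m$-th index of $\sigma$, followed by the indices $(m-1)N+1,\dots,mN$ of
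$\Pi$. In matrices we continue to display the indices of $\sigma$ first.

The passage from $V'_m$ to $V'_{m-1}$ deletes the $N$ indices of $\Pi$ in group $m$, starting from the
last one. The first $N-1$ deletions are described by Lemma~\ref{lem:fibres}(a). Its hypothesis holds
because the tower for $N$ sites is defined. The last deletion is described by Lemma~\ref{lem:fibres}(b).
So the new tower is defined, and
\begin{equation}\label{step}
V'_m|_{G_{m(N+1)}}=\sigma\star_mV_m,\qquad V'_0=\sigma\otimes V_0 .
\end{equation}

It remains to find the action of $U_n$, which is generated by the elements $\col_j(z)$ on the indices of
$\sigma$. By Lemma~\ref{lem:fibres}(b), $\col_j(z)$ acts on $V'_{j-1}$ by
$\sigma(\col_j(z))\,V_{j-1}(n_+(\nu Z))$ with $Z=(z,0,\dots,0)$. This operator is elementary, with $m=j-1$.
It is fibrewise at all later steps, because only indices of $\Pi$ are deleted. At the end $\hat\nu=1_m$,
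and Lemma~\ref{lem:descent} gives $\sigma(\col_j(z))\otimes V_0(\col_j(z))$. This completes the induction.

\section{Scalar products and Sklyanin's measure}\label{sec:measure}

We now go down the tower a second time, decomposing each member into irreducibles.

Let $\theta(v)=\psi(\sum_iv_{i,i+1})$ on $U_d$. Apply $\Phi^{d-1}$ to the left action of $P_d$ in~(P). On
$L^2(G_d)$ this is a sequence of Fourier transforms along the columns of $U_d$. On $\bar\tau$ it gives a
line, by~(K). We recover the Whittaker--Plancherel formula
\begin{equation}\label{WP}
\Ind_{U_d}^{G_d}\theta=\int^\oplus_{\Temp_d}\tau\,d\mu_d(\tau).
\end{equation}
Here the Whittaker functions of $\tau$ carry the norm of $L^2(U_d\backslash P_d)$.

Let $\pi_m=\rho_m\times\tau_m$ with $\tau_m\in\Temp_{d_m}$. By~(K) this representation of $G_{mN}$ is
irreducible, and $\pi_m^{[1]}=\rho_{m-1}$. Comparing sizes, we find $h=N+d_{m-1}$. Hence
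\begin{equation}\label{PhiN}
\Phi^{N-1}\bigl(\pi_m|_{P_{mN}}\bigr)=(\Phi^+)^{d_{m-1}}\rho_{m-1}.
\end{equation}
The right side is irreducible and does not depend on $\tau_m$. The identification is therefore unique up
to a phase, which we choose measurably.

By induction in stages, the restriction of~\eqref{PhiN} to $G_{(m-1)N}$ is
$\rho_{m-1}\times\Ind_{U_d}^{G_d}\theta$ with $d=d_{m-1}$. We start from $\pi_n=\Pi$ and use~\eqref{WP} at
each step. This gives
\begin{equation}\label{spectral}
V_m|_{G_{mN}}=L^2\Bigl(\prod_{m<j<n}\Temp_{d_j}\Bigr)\otimes
\int^\oplus\rho_m\times\tau_m\;d\mu_{d_m}(\tau_m).
\end{equation}
For $m=0$ the left side is $\HH_N$, and~\eqref{spectral} is the unitary operator $S$. It is fixed up to a
function of modulus one. Sklyanin's measure is thus $\prod_md\mu_{d_m}(\tau_m)$.

For $F=\mathbb C$ every tempered representation is a product of unitary characters, with
$x_j=n_j/2+i\nu_j$, $n_j\in\mathbb Z$, $\nu_j\in\mathbb R$. The Plancherel density is proportional to
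\[
\prod_{i<j}\Bigl((\nu_i-\nu_j)^2+\tfrac14(n_i-n_j)^2\Bigr),
\]
which is the density of Ref.~\cite{DM}. For $F=\mathbb R$ the factors of $\tau$ are characters, with
$x=i\nu$, and discrete series of $G_2$, with pairs $x=i\nu\pm l/2$, $l=1,2,\dots$. For non-archimedean $F$
the spectrum also contains supercuspidal representations of all sizes up to $d_m$.

\section{Baxter's operators}\label{sec:baxter}

The gamma operator of $V_m|_{G_{mN}}$ commutes with $G_{mN}$. It is therefore fibrewise at every later
step and descends to an operator $\widetilde Q^{(m)}_N(\chi)$ on $V_0=\HH_N$. By~\eqref{spectral}, $S$
turns it into multiplication by $\Gamma(\pi_m\otimes\chi)$. To prove~(i) we must show that
$\widetilde Q=Q$. This is clear for $N=1$. The inductive step rests on the following factorization.

\begin{lemma}\label{lem:gamma}
Let $V=V_m$ and $H=\sigma\star_mV$, as in~\eqref{step}. Let $\Gamma_\sigma$ be the gamma operator of
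$\sigma|_{G_m}$. Then, for unitary $\chi$,
\begin{equation}\label{factor}
\Gamma_H(\chi)=\Gamma_\sigma(\chi)\,\psi(\tr b\nu c)\,\Gamma_V(\chi).
\end{equation}
\end{lemma}

\begin{proof}
We compare matrix elements between $f=\alpha(x)\,w\otimes v$ and $f'=\alpha'(x)\,w'\otimes v'$. Here
$\alpha,\alpha'\in C_c^\infty$, the vectors $w,w'$ are smooth for $G_n$, and $v,v'$ are smooth for
$\G(mN,n-m)$. Such $f$ are smooth vectors of $H$, and they span a dense subspace.

The representations $H$, $V$ and $\sigma|_{G_m}$ are all of the form~\eqref{spectral}, with $N+1$ sites,
$N$ sites and one site. By the Appendix, both matrix elements are meromorphic in $\re\chi>-\frac12$. So we
may assume that $\re\chi$ is large and use the integral~\eqref{gammaint}.

Since $k_\chi$ is invariant under conjugation,
$(\Gamma_Hf)(x)=\int k_\chi(g)\,f(g\,n_+(x))\,d^\times g$. We use the coordinates
\[
g=\begin{pmatrix}a&ay\\X&g_1+Xy\end{pmatrix}=\diag(a,1)\,n_-(X)\,\diag(1,g_1)\,n_+(y).
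\]
In them $\tr g=\tr a+\tr g_1+\tr Xy$ and $d^\times g=|\det g_1|^{-m}\,d^\times a\,dX\,d^\times g_1\,dy$.
Normalized induction contributes the factor $|\det a|^{-mN/2}|\det g_1|^{m/2}$. Altogether,
\begin{equation}\label{fourfold}
(\Gamma_Hf)(x)=\int k_\chi(a)\,k_\chi(g_1)\,\psi(\tr Xy)\;\sigma(a)\,\psi(-\tr bXc)\,V(g_1)\,f(x+y)\;
d^\times a\,dX\,d^\times g_1\,dy .
\end{equation}

It is shown in the Appendix that the cutoff in $g$ may be replaced by independent cutoffs in $a$, $X$ and
$g_1$. The integral over $y$ is then the Fourier transform of $\alpha$, taken at $\nu=-X$, and the
integral over $X$ converges absolutely. The integrals over $a$ and $g_1$ converge in norm to
$\Gamma_\sigma(\chi)^\dagger w'$ and $\Gamma_V(\chi)v$. This is~\eqref{factor}.
\end{proof}

Since $\psi(\tr b\nu c)=V(n_+(\nu c))$, the operator~\eqref{factor} is elementary. We apply
Lemma~\ref{lem:descent} at each step down to $V'_0$, where $\hat\nu=1_m$. The result is
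\[
\widetilde Q^{(m)}_{N+1}(\chi)=\Gamma_{N+1}(\chi)\,V_0(n_+(c_{N+1}))\,\widetilde Q^{(m)}_N(\chi).
\]
The group $U_n$ acts diagonally on $V_0=\HH_N$, so this is the recurrence~\eqref{Qdef}. Part~(i) is
proved.

For $F=\mathbb R,\mathbb C$ the joint spectrum of the Baxter operators is simple. Indeed,
by~\eqref{shift} the function $\chi\mapsto\Gamma(\tau\otimes\chi)$, even if known only up to a constant
factor, determines the exponents $x_j(\tau)$. For $\mathbb C$ they determine $\tau$. For $\mathbb R$ they
determine the discrete series factors. The poles on $\re\chi=-\frac12$ determine the characters, which are
distinct for almost all $\tau$.

\section{Eigenvalues of the minors}\label{sec:minors}

Let $F=\mathbb R$ or $\mathbb C$, fix $m$, and put $u=x(\chi)+\frac12$. Let $\mathbf T_N(u)$ be the row of
minors $T^{[m]}_J(u)$, and let $\mathbf L(u)$ be the matrix of all minors of size $m$ of $L_N(u)$. The
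coproduct formula for minors~\cite{Mol} reads $\mathbf T_N=\mathbf T_{N-1}\mathbf L$.

Let $\mathbf g(b)$ be the $m$-th exterior power of $n_+(-b^t)$, and let $\mathbf p(b)$ be its row $[m]$.
This row consists of the maximal minors of $(1,-b^t)$, and
$\mathbf p(b)\,\mathbf g(b')=\mathbf p(b+b')$. We shall prove the Baxter equation
\begin{equation}\label{baxtereq}
Q_N(\chi)\,\mathbf T_N(u)=(-\lambda)^{mN}\,\mathbf p(b_1+\dots+b_N)\,Q_N(\chi^+).
\end{equation}
Both sides are applied to finite sums of products of smooth vectors. For non-unitary $\chi$ they take
values in distribution vectors, as explained in the Appendix.

\subsection{One site}

For smooth $w,w'\in\sigma$ consider the function
$\mathcal F(x)=\bigl(w',\sigma\left(\begin{smallmatrix}g&Z\\0&1\end{smallmatrix}\right)w\bigr)$ of the
$m\times n$ matrix $x=(g,Z)$. For $i\le m$, the action of $E_{ij}$ on $w$ corresponds to the operator
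$\sum_ax_{ai}\partial_{aj}$. The Capelli identity for minors~\cite{CSS} states that
$L^{[m]}_J(\frac{m-1}2)=\det g\,\det\partial_J$.

Put $\omega=\chi(g)|\det g|^{-m/2}$. Conjugation by $\omega\det g$ shifts $E_{ij}$ by
$(x(\chi)-\frac m2+1)\delta_{ij}$. Hence
\[
\det\partial_J\,\bigl(\det g\;\omega\,\mathcal F\bigr)=\omega\,L^{[m]}_J(u)\,\mathcal F .
\]
For large $\re\chi$ the function in brackets is of class $C^m$ across $\det g=0$. We set $Z=0$ and
evaluate the Fourier transform in $g$ at the unit matrix, using~(GJ). Then $\partial_{aj}$ becomes
$-\lambda\delta_{aj}$ for $j\le m$. For $j>m$ it becomes the corresponding entry of $\lambda b^t$, acting
to the left of $\sigma(g)$. Therefore
\begin{equation}\label{onesite}
\Gamma_\sigma(\chi)\,\mathbf L^{[m]}(u)=(-\lambda)^m\,\mathbf p(b)\,\Gamma_\sigma(\chi^+),
\end{equation}
where $\mathbf L^{[m]}$ is the row $[m]$ of $\mathbf L$. By continuation this holds for
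$\re\chi>-\frac12$.

\subsection{$N$ sites}

Put $b'=b_1+\dots+b_{N-1}$ and $\mathcal S=\psi(\tr b'c_N)=\sigma_N(n_-(b'))$. The covariance
$\sigma(g)\,L\,\sigma(g)^{-1}=g^tL\,(g^t)^{-1}$ gives
$\mathcal S\,\mathbf g(b')\,\mathbf L=\mathbf L\,\mathbf g(b')\,\mathcal S$. We use the induction
hypothesis, then the row $[m]$ of this identity, and then~\eqref{onesite}:
\begin{align*}
Q_N(\chi)\mathbf T_N
&=(-\lambda)^{m(N-1)}\,\Gamma_N(\chi)\,\mathcal S\,\mathbf p(b')\,\mathbf L\;Q_{N-1}(\chi^+)\\
&=(-\lambda)^{m(N-1)}\,\Gamma_N(\chi)\,\mathbf L^{[m]}\,\mathbf g(b')\,\mathcal S\;Q_{N-1}(\chi^+)\\
&=(-\lambda)^{mN}\,\mathbf p(b_N)\,\mathbf g(b')\,Q_N(\chi^+).
\end{align*}
This proves~\eqref{baxtereq}. Its component $[m]$ is
$Q_N(\chi)A^{(m)}(u)=(-\lambda)^{mN}Q_N(\chi^+)$.

\subsection{Proof of part (ii)}

Let $\chi_s=|\cdot|^s$. Then $\chi_s^+=\iota\chi_{s+\delta}$ with $\iota$ unitary, where $\delta=1$ for
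$\mathbb R$ and $\delta=\frac12$ for $\mathbb C$. Let $\varphi$ be a product of smooth vectors. Choose a
nonzero polynomial $P$ which cancels the poles of $Q_N(\chi_s^+)\varphi$ and of
$\Gamma(\rho_m\otimes\chi_s^+)$ in the strip $-\delta\le\re s\le0$. Put $h(s)=P(s)e^{s^2+as}$ with
$a\in\mathbb R$. The Baxter equation and a shift of the contour give
\begin{equation}\label{smear}
\int_{i\mathbb R}h(s)\,Q_N(\chi_s)\,A^{(m)}(s+\tfrac12)\varphi\,ds
=(-\lambda)^{mN}\int_{i\mathbb R}h(s-\delta)\,Q_N(\iota\chi_s)\varphi\,ds .
\end{equation}

Only unitary characters occur in~\eqref{smear}. Both integrals therefore converge in $\HH_N$, and we may
apply $S$ and part~(i). For fixed $\tau_1,\dots,\tau_{n-1}$ we then shift the contour back on the right
side and use~\eqref{shift}. This gives
\[
\int_{i\mathbb R}h(s)\,\Gamma(\pi_m\otimes\chi_s)
\Bigl[S\,A^{(m)}(s+\tfrac12)\varphi-\prod_j\bigl(s+\tfrac12+x_j(\pi_m)\bigr)\,S\varphi\Bigr]ds=0 .
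\]
Outside a null set this holds for all rational $a$, and hence for all real $a$. The Fourier transform is
injective and $|\Gamma|=1$ on the contour, so the polynomial in brackets vanishes. Multiplication
operators are closed, so the identity extends to all smooth vectors. Part~(ii) is proved.

\section{The magnets of rank one}\label{sec:rankone}

Let $n=2$, and let the $\sigma_k$ be infinite-dimensional, hence generic.

\subsection{$B$, $C$ and $D$ systems}

For $k$ sites, Eq.~\eqref{PhiN} shows that $V_1$ is the representation
$\Ind_{U_{k+1}}^{P_{k+1}}\theta$. Let $V$ be this representation for $N-1$ sites, and put
$H=\sigma_N\star_1V$. By~\eqref{step}, the $V_1$ of $N$ sites extends $H$ from $G_N$ to $P_{N+1}$.

There is a second extension. Put $p=1/c_N$. Before inducing, let the column
$(v_1,v_2)\in F\times F^{N-1}$ act on $\sigma_N\otimes V$ by $\psi(v_1p)$. This is compatible
with~\eqref{Sigma}, because $\sigma_N(a)\,p\,\sigma_N(a)^{-1}=ap$.

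By~(K), applied to the transposed subgroup, $\sigma_N=L^2(F^\times)$ with $c_N$ as the coordinate and
$G_1$ acting by dilations. Also $V|_{G_{N-1}}=\Ind_{U_{N-1}}^{G_{N-1}}\theta$, and the row $b$
in~\eqref{Sigma} equals $e_{N-1}$ at the base point. The second extension is thus induced from a
nondegenerate character of the maximal unipotent subgroup that belongs to the order $(2,\dots,N,1,N+1)$ of
the indices. Hence the two extensions are equivalent.

A unitary equivalence between them commutes with $G_N$. It therefore descends to a unitary operator
$\mathcal U$ on $\HH_N$ which commutes with all $Q_N(\chi)$. In the first extension the column $(z,0)$
descends to $\psi(zb)$, where now $b=\sum_kb_k$. In the second it descends to $\psi(zp)$, by
Lemma~\ref{lem:descent}. Thus $\mathcal U\,b\,\mathcal U^{-1}=p$.

We have $\chi(p)\,\Gamma_N(\chi)=\Gamma_N(1)\,\chi(p)$, and $p$ commutes with $c_N$. So~\eqref{Qdef} gives
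\[
\mathcal U\,Q_N(1)^{-1}\chi(b)\,Q_N(\chi)\,\mathcal U^{-1}=\chi(p)\,Q_{N-1}(1)^{-1}Q_{N-1}(\chi).
\]
The first assertion of~(iii) follows with $S_B=(S\otimes1)\,\mathcal U$, where $S$ is the transform for
$N-1$ sites.

For $F=\mathbb R,\mathbb C$, the second component of~\eqref{baxtereq} gives
\[
\chi(b)\,Q_N(\chi)\,B(u)=-(-\lambda)^N\,\chi^+(b)\,Q_N(\chi^+).
\]
We test this identity on the vectors $\kappa(b)\varphi'$, with $\kappa\in C_c^\infty(F^\times)$ and
$\varphi'$ smooth. They span a dense subspace. The operator $\overline{\chi(b)}$ maps them to smooth
vectors whose seminorms grow polynomially in vertical strips. The argument that follows
Eq.~\eqref{smear} therefore applies to the family $\chi(b)Q_N(\chi)$, with $S_BQ_N(1)^{-1}$ in place of
$S$. By~\eqref{shift}, the eigenvalue of $B(u)$ is $\lambda p\prod_j(u+x_j(\tau))$. This completes the
proof of the Theorem.

The action of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ at all sites exchanges $A$ with
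$D$ and $B$ with $C$. So all four entries are diagonalized.

\subsection{Principal series}

Let us compare~\eqref{Qdef} with the operators of Ref.~\cite{DM}. Take at each site the representation on
$L^2(F)$ given by
\[
(\sigma(g)f)(z)=\frac{\chi_1(\ell)\,\chi_2(\det g/\ell)\,|\det g|^{1/2}}{|\ell|}\,
f\Bigl(\frac{g_{12}+g_{22}z}{\ell}\Bigr),\qquad \ell=g_{11}+g_{21}z,
\]
with $\chi_1,\chi_2$ unitary. Define unitary operators by
$(\mathcal If)(z)=\int\psi(z/w)f(w)\,dw/|w|$ and $Y(\xi)=\mathcal I^{-1}\xi(z)\,\mathcal I\,\xi(z)^{-1}$.
A M\"obius substitution in~\eqref{gammaint} gives
\[
\Gamma_\sigma(\chi)\,\sigma(n_-(\beta))=\psi(-\beta z)\,\mathcal I\,Y(\chi\chi_1)\,(\chi\chi_2)(1-\beta z).
\]
Moreover, $(\beta+b)\,\psi(-\beta z)\,\mathcal I=\psi(-\beta z)\,\mathcal I\,z^{-1}$, where $b$ refers to
this site.

By induction, $Q_N(\chi)$ is a fixed unitary operator times a product of the operators $Y_k(\chi\chi_1)$
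and $(\chi\chi_2)(1-z_k/z_{k-1})$. The kernel of this product is proportional to
\[
\prod_{k=1}^N\frac{1}{|z_k-w_k|}\,(\chi\chi_1)\Bigl(\frac{z_k}{z_k-w_k}\Bigr)\;
\prod_{k=2}^N(\chi\chi_2)\Bigl(1-\frac{w_k}{z_{k-1}}\Bigr).
\]
Take $F=\mathbb C$ and, in the notation of Ref.~\cite{DM}, $\chi_1=[z]^{1-2s}$, $\chi_2=1$ and
$\chi=[z]^{s-1+iu}$. Up to a sign and a $u$-independent function of the $z_k$, this is the kernel of
$J\mathcal Q_+(u)J$, where $J$ is the inversion.

The functions $\Psi_A$ of Ref.~\cite{DM} diagonalize these operators, and they are complete by
Ref.~\cite{M}. The spectrum is simple by Sect.~\ref{sec:baxter}. So in this case the kernel of $S^{-1}$
coincides with $\Psi_A$ up to phases and a constant factor.

\section{Summary}\label{sec:summary}

We have identified the Hilbert space of a $GL(n,F)$ magnet with the last member of a tower of reductions
of one induced representation. Adding a site replaces each member of the tower by a coupled product, and
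the gamma operator of a coupled product factorizes in the same way as the Baxter operator. Decomposing the
tower gives a unitary SoV transform for every local field, every rank and all irreducible unitary
representations at the sites. Its measure is a product of Plancherel measures.

Some questions are not settled here. The transform is given by a recursion, and we have not reduced it to
a convergent multiple integral in general. For $F=\mathbb R,\mathbb C$ the Theorem provides commuting
normal extensions of the minors, but we do not claim that they are the only ones. For non-archimedean $F$
the labels $\tau_m$ occur with multiplicity one, but we do not claim that the eigenvalues
$\Gamma(\tau_m\otimes\chi)$ separate them.

\appendix
\section{Gamma operators on smooth vectors}

\paragraph{Continuation.}
Let $V$ be of the form~\eqref{spectral}. Its gamma operator is the scalar $\Gamma(\rho_m\otimes\chi)$ times
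multiplication by $\Gamma(\tau\otimes\chi)$. The latter function is holomorphic in $\re\chi>-\frac12$.

If $F$ is non-archimedean, a smooth vector is supported on finitely many compact components of the
tempered dual. If $F$ is archimedean, Stirling's formula bounds $\Gamma(\tau\otimes\chi)$ on closed
vertical strips by a polynomial in $x(\chi)$ and the $x_j(\tau)$. The elementary symmetric functions of
the $x_j(\pi_m)$ are eigenvalues of central elements of the enveloping algebra. So the multiplier is
bounded from a Sobolev space of $V$ to $V$.

In both cases $\Gamma_V(\chi)v$ is meromorphic in $\re\chi>-\frac12$ for smooth $v$, and it is regular at
unitary $\chi$. In the archimedean case it has finitely many poles and polynomial growth in each vertical
strip. The same bounds hold for the adjoint.

\paragraph{The integral~\eqref{gammaint}.}
Let $\kappa$ be a smooth compactly supported function of a matrix, equal to $1$ near $0$. For
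non-archimedean $F$ take the characteristic function of the integral matrices. We claim that, for smooth
$v$ and large $\re\chi$,
\[
\Gamma_V(\chi)v=\lim_{\varepsilon\to0}\int\kappa(\varepsilon g)\,k_\chi(g)\,V(g)v\,d^\times g
\]
in norm.

There is no singularity at $\det g=0$. An invariant vector field applied to $\psi(\tr g)$ brings down an
entry of $g$. The invariant derivatives of $V(g)v$ and of $\kappa(\varepsilon g)$ are bounded, uniformly in
$\varepsilon$. Repeated integration by parts therefore gives any power decay in $g$, and the limit exists
by dominated convergence. For non-archimedean $F$, averaging over a small open subgroup confines the
integral to a fixed bounded set. The limit is the value at $y=1$ of the Fourier transform in~(GJ), which
proves the claim.

\paragraph{The integral~\eqref{fourfold}.}
After pairing with $f'$, the variables $x$ and $y$ range over compact sets. The size of $g$ is then
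comparable with that of $(a,X,g_1)$.

We use left translations in $a$, right translations in $g_1$ and translations in $y$. Applied to the
phase $\psi(\tr a+\tr g_1+\tr Xy)$, they bring down the entries of $a$, $g_1$ and $X$. On the amplitude
they act through $w'$, $v$ and $\alpha$, so they preserve its bound. The original cutoff is
$\kappa(\varepsilon\,n_+(x)^{-1}g\,n_+(x))$, and the new one is
$\kappa(\varepsilon_1a)\,\kappa(\varepsilon_2X)\,\kappa(\varepsilon_3g_1)$. Both have uniformly bounded
derivatives along these fields, and both eventually equal $1$ on any bounded set. After integration by
parts, or averaging, they lead to the same absolutely convergent integral.

\paragraph{The operators $Q_N(\chi)$ for non-unitary $\chi$.}
Let $F=\mathbb R$ or $\mathbb C$. Denote the Sobolev spaces of $\HH_N$ and $\sigma_N$ by $\HH_N^j$ and
$\sigma_N^j$, $j\in\mathbb Z$.

The operator $\mathcal S=\psi(\tr b'c_N)$ is the action of $n_+(c_N)$ on $\HH_{N-1}$. Its norm on
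$\HH_{N-1}^{-M}$ is thus bounded by a polynomial in $c_N$. It is also equal to $\sigma_N(n_-(b'))$, so
moving a generator of $\sigma_N$ through it produces a polynomial in $b'$. Hence, for all $M$ and $j$,
there is an $M'$ such that $\mathcal S$ maps $\HH_{N-1}^{-M}\otimes\sigma_N^\infty$ continuously into
$\HH_{N-1}^{-M'}\otimes\sigma_N^j$.

On a given strip and for large $j$, the operator $\Gamma_N(\chi)$ is defined on $\sigma_N^j$,
and~\eqref{onesite} extends to this space by continuity. Let $\varphi$ be a product of smooth vectors. By
induction, Eq.~\eqref{Qdef} continues $Q_N(\chi)\varphi$ meromorphically to $\re\chi>-\frac12$. On each
closed vertical strip it takes values in a fixed $\HH_N^{-M}$, has finitely many poles and grows
polynomially. This justifies the calculations of Sect.~\ref{sec:minors}.

\end{document}
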